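\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weyl--Titchmarsh Theory without Discreteness]{Weyl--Titchmarsh Theory for Sturm--Liouville Operators without Discreteness at an Endpoint}
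\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the discreteness hypothesis from singular Weyl--Titchmarsh--Kodaira theory for self-adjoint realizations $S$, with separated boundary conditions, of
\[
\tau f=\frac1r\Big(-\big(p[f'+sf]\big)'+sp[f'+sf]+qf\Big)
\]
on $(a,b)\subseteq\R$. Let $S_-$ and $S_+$ be the operators on the two halves of the interval. We construct a real fundamental system which depends only on the left half and is holomorphic off $\sigma_{ess}(S_-)$. Its scalar $m$-function determines a spectral measure of $S$. The associated scalar transformation always diagonalizes the singular part of $S$, and it is unitary if and only if $S_-$ has no absolutely continuous spectrum.

We then determine when $S$ has an expansion in a single solution with prescribed regularity in the spectral parameter. A real-analytic solution exists if and only if one of the sets $\sigma_{ess}(S_\pm)$ is empty, and a $C^1$ (equivalently, $C^\infty$) solution exists if and only if these sets are disjoint. We also give exact criteria for continuous and for Lipschitz solutions.
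\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

This paper develops singular Weyl--Titchmarsh--Kodaira theory with no spectral assumption at either endpoint, and decides when a Sturm--Liouville operator can be diagonalized by a single solution. We consider
\begin{equation}\label{1.1}
\tau f=\frac1r\Big(-\big(f^{[1]}\big)'+sf^{[1]}+qf\Big),\qquad f^{[1]}=p[f'+sf],
\end{equation}
on an arbitrary interval $(a,b)$, in the generality of Eckhardt, Gesztesy, Nichols, and Teschl \cite{EGNT13}. In particular, $p$ may change sign and the potential may be a distribution. Given a self-adjoint realization $S$ and $x_0\in(a,b)$, let $S_-$ and $S_+$ be the corresponding operators on $(a,x_0)$ and $(x_0,b)$ with a Dirichlet condition at $x_0$.

The central result of \cite{EGNT13} (Theorems 8.6 and 9.3, Lemma 9.1, and Corollary 9.4 there) assumes that $S_-$ has purely discrete spectrum. It provides a real entire fundamental system $\theta_z,\phi_z$, with $\phi_z$ in the domain of $S$ near $a$, and a scalar function $m$. Stieltjes inversion of $m$ yields a measure $\mu$ for which $f\mapsto\int_a^b\phi_\lam f\,r\,dx$ is a unitary map onto $L^2(\R;d\mu)$ that diagonalizes $S$.

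This theory goes back to Kodaira \cite{Ko49} and Kac \cite{Ka67}. Its present form is due to Gesztesy and Zinchenko \cite{GZ06} and to Kostenko, Sakhnovich, and Teschl \cite{KST12}. Fulton, Langer, and Luger \cite{FLL12} gave a proof by directing functionals, Eckhardt and Teschl \cite{ET13} treated measure coefficients, and Smirnov \cite{Sm16} localized the inversion formula. Piorkowski and Stanfill \cite{PS24} and Fucci, Piorkowski, and Stanfill \cite{FPS26} studied the normalization of the solutions for resolvents in Schatten classes. All of these scalar theories use a solution $\phi_z$ which is analytic across the whole real axis, and this forces $S_-$ to have discrete spectrum (cf.\ \cite[Lemma 2.2]{KST12}).

A second line of work uses the $2\times2$ spectral matrix. Kac \cite{Ka63} found the criterion for simple spectrum (see also Gilbert \cite{Gi98} and Simon \cite{Si05}), and Gilbert \cite{Gi13} expressed simple parts of the expansion through boundary values of Weyl solutions. These results need no discreteness, but they give solutions that are merely measurable in $\lam$. Sait\=o \cite{Sa} studied the related problem of diagonalizing the spectral matrix by changing the entire fundamental system.

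Our first result, Theorems \ref{t3.3} and \ref{t4.1}, extends the scalar theory to every $S$. The fundamental system is holomorphic on the largest possible domain, and it reduces to an entire one in the discrete case. For unitarity of the scalar transformation, ``$S_-$ has purely discrete spectrum'' is replaced by the necessary and sufficient condition ``$S_-$ has no absolutely continuous spectrum''. Dense point spectrum and singular continuous spectrum are thus allowed at both endpoints. The inversion formula acquires a cut-off, which in general cannot be avoided.

Our second result, Theorem \ref{t5.3}, concerns an arbitrary family of nontrivial real solutions $u_\lam$, with no condition at either endpoint. It says that $S$ can be diagonalized by such a family of a given regularity exactly under the following conditions.
\begin{center}
\begin{tabular}{l|l}
regularity of $\lam\mapsto u_\lam$ & necessary and sufficient condition\\ \hline
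measurable (Kac \cite{Ka63}) & the a.c.\ parts of $S_\pm$ are mutually singular\\
boundary value of a holomorphic family & one of $S_\pm$ has no a.c.\ spectrum\\
$C^1$, or $C^\infty$ & $\sigma_{ess}(S_-)\cap\sigma_{ess}(S_+)=\emptyset$\\
real-analytic, or entire & one of $\sigma_{ess}(S_\pm)$ is empty
\end{tabular}
\end{center}
The last line shows that discreteness at one of the two endpoints is necessary for an expansion as in \cite[Theorem 9.3]{EGNT13}. The same theorem gives exact criteria for continuous and for Lipschitz families.

Section \ref{s2} collects what we need about the spectral matrix. The fundamental system and its $m$-function are constructed in Section \ref{s3}, and the spectral transformation is the subject of Section \ref{s4}. Section \ref{s5} contains the classification by regularity. In Section \ref{s6} we use Schr\"odinger operators to show that the results are sharp.

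We write $\C_+$ for the open upper half-plane and $W(f,g)=fg^{[1]}-f^{[1]}g$ for the Wronskian. A function of $z$ is called \emph{real} if $F(\ol z)=\ol{F(z)}$. Unless another measure is named, ``a.e.'' refers to Lebesgue measure, and $c$ denotes positive constants. Standard facts on boundary values (the theorems of Fatou, Lindel\"of, and Luzin--Privalov, and functions of bounded type) can be found in \cite{Ko98}.

\section{The Basics on the Spectral Matrix}\label{s2}

The following assumptions are in force throughout.

\begin{hypothesis}\label{h2.1}
The coefficients $p,q,r,s$ are real-valued and measurable on $(a,b)\subseteq\R$, with $p\neq0$ and $r>0$ a.e., and $p^{-1},q,r,s\in L^1_{\rm loc}((a,b);dx)$. The operator $S$ is a self-adjoint realization of $\tau$ in $\mathcal H=L^2((a,b);r\,dx)$, with separated boundary conditions if $\tau$ is in the limit-circle case at both endpoints.
\end{hypothesis}

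For $v\in\C^2$, let $u_z[v]$ be the solution of $(\tau-z)u=0$ with $(u(x_0),u^{[1]}(x_0))^\top=v$. Then $W(u_z[v],u_z[w])=\det(v,w)$. Regularity of a family of solutions in $z$ always means regularity of these initial data. This does not depend on $x_0$, since transfer matrices are entire. For compactly supported $f\in\mathcal H$, define $\hat f(z)\in\C^2$ by $v^\top\hat f(z)=\int_a^bu_z[v]f\,r\,dx$.

We recall some results from \cite[Sects.\ 7--10]{EGNT13}. The sets $K_\pm=\sigma_{ess}(S_\pm)$ satisfy $\sigma_{ess}(S)=K_-\cup K_+$, and all eigenvalues of $S$ and $S_\pm$ are simple. There are Nevanlinna--Herglotz functions $m_\pm$ such that, with $e_\pm=(1,\pm m_\pm)^\top$, the solution $u_z[e_-]$ lies in $\dom(S)$ near $a$ and $u_z[e_+]$ lies in $\dom(S)$ near $b$. They have no linear term, and their measures $\varrho_\pm$ are spectral measures of $S_\pm$. In particular, $m_\pm$ is real and meromorphic on $\C\setminus K_\pm$. The matrix
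\begin{equation}\label{2.1}
M=-\frac{e_-e_+^\top+e_+e_-^\top}{2\det(e_-,e_+)}
=\frac1{m_++m_-}\begin{pmatrix}-1&\frac12(m_--m_+)\\ \frac12(m_--m_+)&m_+m_-\end{pmatrix}
\end{equation}
is a Nevanlinna--Herglotz function without linear term. Let $\Omega$ be its measure, put $\varrho=\tr\Omega$, and write $d\Omega=R\,d\varrho$. Then
\begin{equation}\label{2.2}
R(\lam)=\lim_{\eps\downarrow0}\frac{\im M(\lam+\I\eps)}{\im\tr M(\lam+\I\eps)}\quad\text{for $\varrho$-a.e.\ $\lam$.}
\end{equation}
By \cite[Theorem 10.2]{EGNT13}, the map $f\mapsto\hat f$ extends to a unitary operator from $\mathcal H$ onto $L^2(\R;d\Omega)$ which turns $S$ into multiplication by $\lam$. At an eigenvalue $\lam$, the range of $\Omega(\{\lam\})$ is spanned by the initial data of the eigenfunction. We write $E$ for the projection-valued measure of $S$.

If initial data are transformed by $G\in{\rm SL}_2(\R)$, then $m_\pm$ are replaced by other Nevanlinna--Herglotz functions, and $M$ becomes $GMG^\top$ by \eqref{2.1}. For rotations $G$, this amounts to changing the common boundary condition of $S_\pm$ at $x_0$.

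Let $F_\pm$ be the set of $\lam\in\R$ for which $m_\pm(\lam+\I0)$ exists in $\R\cup\{\infty\}$. For $\lam\in F_\pm$, let $\ell_\pm(\lam)\subset\R^2$ be the line through the origin with slope $\pm m_\pm(\lam+\I0)$. Note that $\R\setminus K_\pm\subseteq F_\pm$, and that $S_\pm$ has no absolutely continuous spectrum if and only if $\R\setminus F_\pm$ is a Lebesgue null set. The next lemma is due to Kac \cite{Ka63} (see also \cite{Gi98}). We include a proof in the present setting.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. Then the following items $(i)$--$(iii)$ hold.\\
$(i)$ The singular part $\varrho_s$ is carried by $F_-\cap F_+$, and $\varrho_{ac}$ is equivalent to Lebesgue measure on $\R\setminus(F_-\cap F_+)$.\\
$(ii)$ $\ran R(\lam)=\ell_\pm(\lam)$ for $\varrho$-a.e.\ $\lam\in F_\pm$.\\
$(iii)$ $R(\lam)$ has rank two for $\varrho$-a.e.\ $\lam\notin F_-\cup F_+$.
\end{lemma}
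\begin{proof}
Taking imaginary parts entrywise in \eqref{2.1} gives
\begin{equation}\label{2.3}
\im M=\frac{\im(m_+)\re(e_-e_-^*)+\im(m_-)\re(e_+e_+^*)}{|m_++m_-|^2},
\end{equation}
where $\det\re(e_\pm e_\pm^*)=(\im m_\pm)^2$. For a.e.\ $\lam$, the limits $m_\pm(\lam+\I0)$ are finite and have nonzero sum. This proves all claims for $\varrho_{ac}$.

Next, the functions $\Theta_\pm=(1+\I m_\pm)/(1-\I m_\pm)$ are bounded by one, and
\[
\tr M=\I\,\frac{1+\Theta_+\Theta_-}{1-\Theta_+\Theta_-}.
\]
Hence $\Theta_+\Theta_-\to1$ vertically at $\varrho_s$-a.e.\ $\lam$. Fix such a point at which \eqref{2.2} holds. Along any sequence $\eps_n\downarrow0$ for which $\Theta_\pm(\lam+\I\eps_n)$ converge, the two limits are unimodular and conjugate. So $m_+$ and $-m_-$ have a common limit in $\R\cup\{\infty\}$, and the orthogonal projections onto $e_\pm$ tend to one and the same real projection. By \eqref{2.3}, the quotient in \eqref{2.2} is a convex combination of the real parts of these two projections. Their limit is therefore $R(\lam)$, whatever the sequence. Thus $\lam\in F_-\cap F_+$ and $\ell_\pm(\lam)=\ran R(\lam)$.
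\end{proof}

\section{The Weyl--Titchmarsh--Kodaira $m$-Function}\label{s3}

The vector $(1+m_-^2)^{-1/2}e_-$ has a real limit at every point of $F_-$, but it branches at the solutions of $m_-(z)=\I$. We shall remove these branch points by a Weierstrass product whose factors are controlled on the whole real axis. The use of approximation theorems to prescribe boundary behavior is classical (cf.\ \cite{BS54}).

We need Arakelyan's theorem \cite{RR89}: if $Y\subset\C$ is closed and its complement in the Riemann sphere is connected and locally connected at $\infty$, then every function holomorphic near $Y$ is a uniform limit on $Y$ of entire functions.

\begin{lemma}\label{l3.1}
Let $\gamma\subset\C_+$ be a simple polygonal path whose last piece is a horizontal half-line. Let $0<2\eta\le\dist(\gamma,\R)$ and $Y=\{\zeta\in\C\,|\,\dist(\zeta,\gamma\cup\ol\gamma)\ge\eta\}$. If $f$ is real and holomorphic on $\C\setminus(\gamma\cup\ol\gamma)$ and $\eps>0$, then there is a real entire function $P$ with
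\begin{equation}\label{3.1}
|f(\zeta)-P(\zeta)|\le\frac{\eps}{1+|\zeta|},\qquad
|\im(f(\zeta)-P(\zeta))|\le\frac{\eps|\im\zeta|}{1+|\zeta|^2},\qquad\zeta\in Y.
\end{equation}
\end{lemma}
\begin{proof}
By Arakelyan's theorem and symmetrization, there is a real entire $H$ such that $d(\zeta)=\zeta^2f(\zeta)-H(\zeta)$ satisfies $|d|\le\eps'$ on $Y$. Since $Y$ contains the strip $|\im\zeta|\le\eta$, Cauchy's estimate gives $|d'(0)|\le\eps'/\eta$ and $|\im d(\zeta)|\le2\eps'|\im\zeta|/\eta$ on $Y$. Put $P(\zeta)=\zeta^{-2}(H(\zeta)-H(0)-H'(0)\zeta)$, so that
\[
f(\zeta)-P(\zeta)=\zeta^{-2}\big(d(\zeta)-d(0)-d'(0)\zeta\big).
\]
For $|\zeta|\ge\eta/2$, this formula yields \eqref{3.1} with $c\eps'$ in place of $\eps$, where $c$ depends only on $\eta$. For $|\zeta|\le\eta/2$, the same bounds follow from the maximum principle and Cauchy's estimate in the disc $|\zeta|\le\eta$. Now choose $\eps'$ small.
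\end{proof}

Observe that $m_-\not\equiv\I$. Otherwise $\varrho_-$ would be a multiple of Lebesgue measure. The spectral transformation of $S_-$ would then produce a nonzero entire function of order at most $1/2$ in $L^2(\R)$ (see \cite[Theorem 2.7]{EGNT13}), contrary to the Paley--Wiener theorem. Hence the set
\[
F^*=\{\lam\in\R\,|\,m_-(\lam+\I0)\text{ exists in }(\C\cup\{\infty\})\setminus\{\I\}\}\supseteq F_-
\]
has full Lebesgue measure. By Lemma \ref{l2.2}\,$(i)$, it also has full $\varrho$-measure. By Lindel\"of's theorem, the limit at $\lam\in F^*$ exists within each cone
\[
\Gamma_N(\lam,t)=\{x+\I y\,|\,|x-\lam|<Ny,\ 0<y<t\}.
\]

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h2.1}. There are a closed set $X$ with $\R\subset X\subseteq\C$, a real holomorphic function $h$, and a real meromorphic function $g$ on $\C\setminus K_-$, all determined by $m_-$, such that the following items $(i)$--$(iii)$ hold.\\
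$(i)$ In $\C\setminus\R$, the functions $h$ and $1+m_-^2$ have the same zeros with multiplicities, and $g-m_-/h$ is holomorphic.\\
$(ii)$ $X$ is a neighborhood of $\R\setminus K_-$. For each $\lam\in F^*$ and $N\in\mathbb N$, it contains $\Gamma_N(\lam,t)$ for small $t$.\\
$(iii)$ The restrictions of $g$ and of a branch of $\log h$ to $X\setminus K_-$ extend continuously to $X$, and on $X$,
\[
|g|\le1,\quad|\log h|\le1,\quad|\im g(z)|\le|\im z|,\quad|\im\log h(z)|\le|\im z|.
\]
\end{lemma}
\begin{proof}
Let $w_j=\alpha_j+\I\beta_j$, $j\ge1$, be the distinct zeros of $m_--\I$ in $\C_+$, and let $n_j$ be their multiplicities. They do not accumulate in $\C\setminus K_-$.

\emph{Step 1: routes to the boundary.} Call $j$ \emph{near} if $\dist(w_j,K_-)<1/(1+|w_j|)$, and \emph{far} otherwise. Then $\dist(w_j,K_-)\to0$ along the near indices, and $w_j\to\infty$ along the far ones. For far $j$, put
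\[
\zeta_j(z)=z,\qquad U_j=\{z\in\C_+\,|\,|z|>|w_j|/2\}.
\]
For near $j$, let $\xi_j$ be a point of $K_-$ closest to $\alpha_j$, and put $\zeta_j(z)=1/(\xi_j-z)$. In this case, let $U_j$ be the union of the half-disc $\{z\in\C_+\,|\,|z-\alpha_j|<2\beta_j\}$ and the (possibly empty) wedge
\[
\{x+\I y\,|\,x\text{ lies strictly between $\alpha_j$ and $\xi_j$},\ 0<y<|x-\xi_j|/j\}.
\]
Then $U_j$ lies within distance $3\dist(w_j,K_-)$ of $\xi_j$. Consequently, each compact subset of $\C\setminus K_-$ meets only finitely many $U_j$.

We claim that $\Gamma_N(\lam,1)$ meets only finitely many $U_j$ if $\lam\in F^*$. Only the case of $\lam\in K_-$ and near $j$ needs an argument. A point $x+\I y$ of the wedge satisfies $|x-\lam|\ge|x-\xi_j|>jy$, so the wedge misses the cone when $j\ge N$. If the half-disc meets the cone, then $w_j\in\Gamma_{2N+2}(\lam,1)$. This happens only finitely often, because $m_-(\lam+\I0)\neq\I$.

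\emph{Step 2: the set $X$.} Each $\zeta_j(U_j)$ is a domain in $\C_+$ containing a horizontal half-strip. Hence it contains a path $\gamma_j$ as in Lemma \ref{l3.1} starting at $\zeta_j(w_j)$, together with its $2\eta_j$-neighborhood for some $\eta_j>0$. Let $T_j\subset U_j$ be the preimage under $\zeta_j$ of the open $\eta_j$-neighborhood of $\gamma_j$, and put
\[
X=\{z\in\C\,|\,z\notin T_j\text{ and }\ol z\notin T_j\text{ for all }j\}.
\]
For far $j$, the set $T_j$ stays away from $\R$. For near $j$, it approaches $\R$ only at $\xi_j$. It does so tangentially, since $\im\zeta_j(z)=\im z/|z-\xi_j|^2$ is bounded on $T_j$. Thus each $T_j$ misses all sufficiently short cones of a given vertex and aperture. Together with Step 1, this proves $(ii)$.

\emph{Step 3: the functions $h$ and $g$.} Put $\Pi_j(\zeta)=[(\zeta-\zeta_j(w_j))(\zeta-\ol{\zeta_j(w_j)})]^{n_j}$. This polynomial has a real logarithm on the simply connected domain $\C\setminus(\gamma_j\cup\ol{\gamma_j})$. Apply Lemma \ref{l3.1} to it with $\eps=2^{-j}$, and call the resulting entire function $P_j$. For both types of indices,
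\[
\frac{|\im\zeta_j(z)|}{1+|\zeta_j(z)|^2}\le|\im z|.
\]
So $\delta_j=(\log\Pi_j-P_j)\circ\zeta_j$ is continuous off $T_j$ and its reflection, with value $0$ at $\xi_j$ if $j$ is near. On this set, $|\delta_j|\le2^{-j}$ and $|\im\delta_j(z)|\le2^{-j}|\im z|$. By Step 1, the product
\[
h=\prod_j\big(\Pi_je^{-P_j}\big)\circ\zeta_j
\]
converges locally uniformly on $\C\setminus K_-$ and has the required zeros. On $X$ we have $\log h=\sum_j\delta_j$, which gives $(iii)$ for $h$.

Finally, let $f_j$ be the sum of the principal parts of $m_-/h$ at $w_j$ and $\ol{w_j}$, written in the variable $\zeta_j$. Approximate $f_j$ by $Q_j$ as in Lemma \ref{l3.1}, with $\eps=2^{-j}$. The same estimates show that $g=\sum_j(f_j-Q_j)\circ\zeta_j$ has the required properties.
\end{proof}

\begin{theorem}\label{t3.3}
Assume Hypothesis \ref{h2.1}. Then there is a real fundamental system $\theta_z,\phi_z$ of $(\tau-z)u=0$, holomorphic in $z\in\C\setminus K_-$, such that the following items $(i)$--$(iii)$ hold.\\
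$(i)$ $W(\theta_z,\phi_z)=1$, and $\phi_z$ lies in $\dom(S)$ near $a$. The initial data of $\theta_z$ and $\phi_z$ at $x_0$ depend only on $\tau|_{(a,x_0)}$ and the boundary condition at $a$.\\
$(ii)$ The nontangential limits $\theta_\lam,\phi_\lam$ from $\C_+$ exist for every $\lam\in F^*$. For $\lam\in F_-$ they are real-valued, and the initial data of $\phi_\lam$ span $\ell_-(\lam)$ and have length $h(\lam)^{1/2}$.\\
$(iii)$ The Weyl--Titchmarsh--Kodaira function $m$, defined by requiring that $\psi_z=\theta_z+m(z)\phi_z$ lie in $\dom(S)$ near $b$, satisfies
\begin{equation}\label{3.2}
m=h^{-1}\tr M-g.
\end{equation}
\end{theorem}
\begin{proof}
The function $h/(1+m_-^2)$ is holomorphic and zero-free in $\C_+$, so it has a square root $A$ there. Near each point of $\R\setminus K_-$, including the poles of $m_-$, it is the square of a real holomorphic function. Hence $A$ extends by reflection to a real holomorphic function on $\C\setminus K_-$, and so does $B=-m_-A$. We have $A^2+B^2=h$. Put
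\[
C=B/h+gA,\qquad D=-A/h+gB.
\]
These functions are holomorphic near $\R\setminus K_-$. They are also holomorphic on $\C\setminus\R$, where
\[
(C,D)=(0,-1/A)+(g-m_-/h)(A,B).
\]
Let $\phi_z=u_z[(A,B)^\top]$ and $\theta_z=u_z[(C,D)^\top]$. Then $W(\theta_z,\phi_z)=CB-DA=1$. The solution $\phi_z$ is a multiple of $u_z[e_-]$, except at the poles of $m_-$, where it restricts to an eigenfunction of $S_-$. This proves $(i)$.

Let $\lam\in F^*$. By Lemma \ref{l3.2}, the functions $g$, $h^{\pm1}$, $A^2=h/(1+m_-^2)$, and $B^2=h-A^2$ have finite nontangential limits at $\lam$. Since cones are connected, so do $A$ and $B$, and therefore $C$ and $D$. For $\lam\in F_-$, the limits of $A^2$ and $B^2$ are nonnegative, and $(ii)$ follows.

The defining condition for $m$ is $D+mB=m_+(C+mA)$. Thus
\[
m=\frac{m_+C-D}{B-m_+A}=\frac{m_+B+A}{h(B-m_+A)}-g=\frac{m_+m_--1}{h(m_++m_-)}-g,
\]
which is \eqref{3.2}.
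\end{proof}

The domain $\C\setminus K_-$ cannot be enlarged. Indeed, if $A$ and $B$ are real and holomorphic near $\lam\in\R$, then $m_-=-B/A$ is real and meromorphic there, so $\lam\notin K_-$.

\section{The Spectral Transformation}\label{s4}

We keep the notation of Section \ref{s3} and put $d\mu=h^{-1}d\varrho$. Since $e^{-1}\le h\le e$ on $\R$, the measure $\mu$ has the same null sets as $E$, and $\int_\R(1+\lam^2)^{-1}d\mu(\lam)<\infty$. In particular, $\mu$ has support $\sigma(S)$.

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h2.1}. Then the following items $(i)$--$(iv)$ hold.\\
$(i)$ For every continuous function $\varphi$ with compact support,
\begin{equation}\label{4.1}
\int_\R\varphi\,d\mu=\lim_{\eps\downarrow0}\frac1\pi\int_{\{\lam\,|\,\lam+\I\eps\in X\}}\varphi(\lam)\im m(\lam+\I\eps)\,d\lam.
\end{equation}
$(ii)$ One has $\mu(\{\lam\})=\lim_{\eps\downarrow0}\eps\im m(\lam+\I\eps)$ for all $\lam\in F^*$, and the density of $\mu_{ac}$ is $\pi^{-1}\im m(\lam+\I0)$. The set of $\lam\in F^*$ with $\limsup_{\eps\downarrow0}\im m(\lam+\I\eps)=\infty$ is a minimal support for the singular spectrum of $S$.\\
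$(iii)$ The transformation
\[
(\mathcal Ff)(\lam)=\int_a^b\phi_\lam(x)f(x)\,r(x)dx,\qquad\lam\in F_-,
\]
extends from compactly supported functions to a partial isometry of $\mathcal H$ onto $L^2(F_-;d\mu)$. Its initial space $\ran E(F_-)$ contains the singular subspace of $S$, and on this space $\mathcal F$ turns $S$ into multiplication by $\lam$. The operator $\mathcal F$ is unitary if and only if $S_-$ has no absolutely continuous spectrum. In this case $\mu(\R\setminus F_-)=0$.\\
$(iv)$ For a.e.\ $\lam\notin F_-$, put $\alpha=\I W(\ol{\phi_\lam},\phi_\lam)$ and $\beta=W(\ol{\phi_\lam},\theta_\lam+m(\lam+\I0)\phi_\lam)$. Then $\alpha>0$, and for compactly supported $f\in\mathcal H$ and Borel sets $\Delta\subseteq\R\setminus F_-$,
\begin{equation}\label{4.2}
\|E(\Delta)f\|^2=\int_\Delta\frac{|f_+|^2+|f_-|^2+2\re(\beta f_+\ol{f_-})}{2\pi\alpha}\,d\lam,
\end{equation}
where $f_+(\lam)=\int_a^b\phi_\lam f\,r\,dx$ and $f_-(\lam)=\int_a^b\ol{\phi_\lam}f\,r\,dx$.
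\end{theorem}
\begin{proof}
As for any Nevanlinna--Herglotz function, $\eps\re\tr M(\lam+\I\eps)$ tends to zero for each $\lam$ and is bounded for $\eps\le1$ and $\lam$ in compact sets. By Lemma \ref{l3.2}\,$(iii)$, $\im(1/h)$ and $\im g$ are $O(\eps)$ at points $\lam+\I\eps\in X$. Hence, at such points, \eqref{3.2} gives
\begin{equation}\label{4.3}
\im m(\lam+\I\eps)=\big(h(\lam)^{-1}+o(1)\big)\im\tr M(\lam+\I\eps)+o(1).
\end{equation}
The first error term tends to zero locally uniformly in $\lam$, by continuity of $h$ on $X$. The second tends to zero pointwise and is locally bounded. If $\lam\in F^*$, then $\lam+\I\eps\in X$ for small $\eps$. Since $F^*$ carries both $\varrho$ and Lebesgue measure, $(ii)$ follows from the corresponding facts for $\tr M$ (see \cite[Corollary 10.5]{EGNT13}).

The measures $\pi^{-1}\im\tr M(\lam+\I\eps)\,d\lam$ converge vaguely to $\varrho$. By \eqref{4.3}, item $(i)$ follows once we show that, for each bounded interval $I$,
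\[
\int_\R\bigg(\int_{\{\lam\in I\,|\,\lam+\I\eps\notin X\}}\frac{\eps\,d\lam}{(\lam-t)^2+\eps^2}\bigg)d\varrho(t)\longrightarrow0.
\]
For $\eps\le1$, the inner integral is at most $c/(1+t^2)$. For $t\in F^*$ and any $N$, it is eventually at most $2/N$, by Lemma \ref{l3.2}\,$(ii)$. So dominated convergence applies.

Let $\Phi=(A,B)^\top$. By Lemma \ref{l2.2}\,$(ii)$ and Theorem \ref{t3.3}\,$(ii)$, we have $d\Omega=\Phi\Phi^\top d\mu$ on $F_-$. Thus multiplication by $\Phi^\top$ is a unitary map of $L^2(F_-;d\Omega)$ onto $L^2(F_-;d\mu)$. Composing it with $f\mapsto\hat f|_{F_-}$ gives $\mathcal F$. By Lemma \ref{l2.2}\,$(i)$, the measure $\varrho$ is equivalent to Lebesgue measure on $\R\setminus F_-$. This proves $(iii)$.

For a.e.\ $\lam\notin F_-$, we have $\alpha=2|A|^2\im m_->0$. Comparing Wronskians with $\phi_\lam$ and $\ol{\phi_\lam}$ shows that $\psi_\lam$ has initial data $\Psi=\I\alpha^{-1}(\ol\Phi+\beta\Phi)$. By \eqref{2.1}, $2M=\Phi\Psi^\top+\Psi\Phi^\top$, and so
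\[
2\alpha\im M=\Phi\Phi^*+\ol\Phi\Phi^\top+2\re(\beta\Phi\Phi^\top).
\]
Since $d\Omega=\pi^{-1}\im M\,d\lam$ on $\R\setminus F_-$, this yields \eqref{4.2}.
\end{proof}

Formula \eqref{4.2} has the form familiar from scattering theory, with $\beta$ as a reflection coefficient. Items $(iii)$ and $(iv)$ together express the Parseval identity of an arbitrary $S$ through $\theta_z$, $\phi_z$, and the scalar function $m$.

\begin{remark}\label{r4.2}
$(i)$ If $K_-=\emptyset$, then $\theta_z,\phi_z$ are entire, $F_-=\R$, and $X$ is a neighborhood of $\R$. We then recover the results of \cite{EGNT13} quoted in the introduction.\\
$(ii)$ If $\theta_z$ is allowed to depend on $S$, then no cut-off is needed in \eqref{4.1}. Let $\widetilde m$ be a Nevanlinna--Herglotz function with measure $\mu$. Near a small interval $I\subset\R\setminus K_-$, the function $m-\widetilde m$ differs by a holomorphic function from
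\[
\int_I\frac{h(z)^{-1}-h(t)^{-1}}{t-z}\,d\varrho(t),
\]
which is itself holomorphic there. So $\theta_z+(m(z)-\widetilde m(z))\phi_z$ is real and holomorphic on $\C\setminus K_-$, and the corresponding $m$-function is $\widetilde m$.
\end{remark}

\section{The Regularity of Scalar Expansions}\label{s5}

We now allow arbitrary real solutions $u_\lam[v(\lam)]$, with no condition at $a$ or $b$.

\begin{definition}\label{d5.1}
A Borel map $v\colon\R\to\R^2\setminus\{0\}$ is a \emph{kernel} for $S$ if, for some Borel measure $\mu$, the map $f\mapsto\int_a^bu_\lam[v(\lam)]f\,r\,dx$ extends to a unitary operator of $\mathcal H$ onto $L^2(\R;d\mu)$ which turns $S$ into multiplication by $\lam$. A Borel map $v\colon I\to\R^2\setminus\{0\}$ on an open interval is a \emph{local kernel} if $\ran R(\lam)=\R v(\lam)$ for $\varrho$-a.e.\ $\lam\in I$.
\end{definition}

\begin{lemma}\label{l5.2}
Assume Hypothesis \ref{h2.1}. Then the following items $(i)$--$(iii)$ hold.\\
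$(i)$ The kernels are precisely the local kernels on $\R$.\\
$(ii)$ On each component of $\R\setminus K_\pm$ there is a real-analytic local kernel $v_\pm$ which spans $\ell_\pm$.\\
$(iii)$ Let $\mathcal C$ be an algebra of continuous functions which is defined by a local condition and contains cut-off functions. If there is a local kernel of class $\mathcal C$ near each point, then there is a kernel of class $\mathcal C$.
\end{lemma}
\begin{proof}
A local kernel on $\R$ is a kernel with $d\mu=|v|^{-2}d\varrho$, as in the proof of Theorem \ref{t4.1}\,$(iii)$. Conversely, let $v$ be a kernel. For compactly supported $f_1,f_2$, computing $\langle E(\cdot)f_j,f_k\rangle$ in two ways gives $\hat f_k^*vv^\top\hat f_j\,d\mu=\hat f_k^*R\hat f_j\,d\varrho$. Near any given point, $\hat f_1$ and $\hat f_2$ can be made linearly independent. Hence $vv^\top d\mu=R\,d\varrho$.

For $(ii)$, take $v_\pm=(\cos\vartheta,\pm\sin\vartheta)^\top$, where $\vartheta$ is a continuous branch of $\arctan m_\pm$, and use Lemma \ref{l2.2}\,$(ii)$.

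For $(iii)$, divide $\R$ into intervals $[t_j,t_{j+1}]$, $j\in\mathbb Z$, with local kernels $v_j$ defined near them. Change signs successively so that $v_{j-1}(t_j)^\top v_j(t_j)\ge0$. Near $t_j$, convex combinations of $v_{j-1}$ and $v_j$ do not vanish, so they are again local kernels. Pass from $v_{j-1}$ to $v_j$ there by means of a cut-off function.
\end{proof}

\begin{theorem}\label{t5.3}
Assume Hypothesis \ref{h2.1}. Then the following items $(i)$--$(vi)$ hold.\\
$(i)$ $($Kac \cite{Ka63}$)$ A kernel exists if and only if a.e.\ $\lam$ belongs to $F_-\cup F_+$.\\
$(ii)$ There is a kernel which is $\varrho$-a.e.\ the nontangential limit of a holomorphic map $\C_+\to\C^2$ if and only if $S_-$ or $S_+$ has no absolutely continuous spectrum.\\
$(iii)$ A continuous kernel exists if and only if for each $\lam_0\in K_-\cap K_+$ there is a line $\ell_0$ with the following property: for every neighborhood $J$ of $\ell_0$ in the projective line, and a.e.\ $\lam$ sufficiently close to $\lam_0$, at least one of $\ell_\pm(\lam)$ is defined and belongs to $J$.\\
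$(iv)$ A locally Lipschitz kernel exists if and only if each $\lam_0\in K_-\cap K_+$ is an eigenvalue of $S$ and
\begin{equation}\label{5.1}
\liminf_{\lam\to\lam_0}\frac{\dist(\lam,\sigma(\widetilde S_-))+\dist(\lam,\sigma(\widetilde S_+))}{|\lam-\lam_0|}>0.
\end{equation}
Here $\widetilde S_\pm$ are defined like $S_\pm$, using any one self-adjoint boundary condition at $x_0$ which the eigenfunction does not satisfy.\\
$(v)$ A $C^1$ kernel exists if and only if a $C^\infty$ kernel exists, and this holds if and only if $K_-\cap K_+=\emptyset$.\\
$(vi)$ A real-analytic kernel exists if and only if an entire kernel exists, and this holds if and only if $K_-=\emptyset$ or $K_+=\emptyset$.
\end{theorem}
\begin{proof}
Item $(i)$ follows from Lemmas \ref{l2.2} and \ref{l5.2}\,$(i)$.

\emph{Item $(ii)$.} Sufficiency follows from Theorems \ref{t3.3} and \ref{t4.1}, after reflecting the interval if necessary. Conversely, suppose that $v=(v_1,v_2)^\top$ is holomorphic, that its boundary values form a kernel, and that both sets $\R\setminus F_\pm$ have positive measure. By Lemma \ref{l2.2}, a.e.\ $\lam\notin F_+$ lies in $F_-$ and satisfies $v(\lam)\in\ell_-(\lam)$. The Luzin--Privalov theorem gives $v_2+m_-v_1\equiv0$. In the same way, $v_2-m_+v_1\equiv0$. Hence $v\equiv0$, a contradiction.

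For the remaining items, note the following. If $v$ is a continuous kernel with $v_1(\lam_0)\neq0$, then on a bounded open interval $I\ni\lam_0$,
\begin{equation}\label{5.2}
d\Omega=\begin{pmatrix}1&k\\k&k^2\end{pmatrix}d\nu,\qquad k=v_2/v_1,\quad\nu=\Omega_{11}.
\end{equation}
Moreover, $M(z)-\int_I(t-z)^{-1}d\Omega(t)$ is real and holomorphic across $I$. For sufficiency, Lemma \ref{l5.2} shows that we need only construct local kernels near the points of $K_-\cap K_+$.

\emph{Item $(iii)$, sufficiency.} We claim that for each $\lam_0\in\sigma(S)$ there is a rank-one projection $\Pi(\lam_0)$ such that the $\varrho$-essential supremum of $\|R(\lam)-\Pi(\lam_0)\|$ over $|\lam-\lam_0|<\delta$ tends to zero with $\delta$. For $\lam_0\notin K_-\cap K_+$, this follows from Lemma \ref{l5.2}\,$(ii)$.

For $\lam_0\in K_-\cap K_+$, rotate so that $\ell_0$ has slope zero, and let $\Pi(\lam_0)$ be the projection onto $\ell_0$. Near $\lam_0$, $\varrho_{ac}$-a.e.\ $\lam$ lies in exactly one of $F_\pm$. The corresponding line is close to $\ell_0$ and equals $\ran R(\lam)$. To treat $\varrho_s$, consider the bounded holomorphic function $\Xi=(1-\Theta_+)(1-\Theta_-)$, with $\Theta_\pm$ as in the proof of Lemma \ref{l2.2}. Its boundary values have essential limit zero at $\lam_0$. By the Poisson formula, $\Xi(z)\to0$ as $z\to\lam_0$ in $\C_+$. For $\varrho_s$-a.e.\ $\lam$, we have $\ell_\pm(\lam)=\ran R(\lam)$ and $|\Xi(\lam+\I0)|=|1-\Theta_+(\lam+\I0)|^2$. This proves the claim.

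Since $\sigma(S)$ is the support of $\varrho$, the claim implies that $\Pi$ is continuous on $\sigma(S)$ and equals $R$ $\varrho$-a.e. Extending the slope of $\ran\Pi$ continuously gives local kernels.

\emph{Item $(iii)$, necessity.} Let $v$ be a continuous kernel, let $\lam_0\in K_-\cap K_+$, and let $J$ be a neighborhood of $\ell_0=\R v(\lam_0)$. After a transformation in ${\rm SL}_2(\R)$, the line $\ell_0$ has slope $1$ and all lines outside $J$ have slopes in $[-2,-1/2]$. We may assume that \eqref{5.2} holds with $1/2\le k\le2$. By Lemma \ref{l2.2}, for a.e.\ $\lam\in I\setminus(F_-\cap F_+)$ one of $\ell_\pm(\lam)$ equals $\R v(\lam)$, which belongs to $J$.

So if the assertion fails for $J$, there are points $x_n\to\lam_0$ at which $m_+$ and $-m_-$ have distinct limits in $[-2,-1/2]$. Then $|M_{12}(x_n+\I0)|\ge5/6$ by \eqref{2.1}, and $\im M_{12}<0$ just above $x_n$ by \eqref{2.3}. Thus there are $z_n\to\lam_0$ with
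\begin{equation}\label{5.3}
\im M_{12}(z_n)<0,\qquad|M_{12}(z_n)|\ge3/4.
\end{equation}
On a small half-disc $V\subset\C_+$ centered at $\lam_0$, formula \eqref{5.2} gives
\[
\im M_{12}(z)\ge\im z\,\bigg(\frac12\int_I\frac{d\nu(t)}{|t-z|^2}-c\bigg).
\]
Hence $\int_I|t-z|^{-2}d\nu(t)\le2c$ on $V_-=\{z\in V\,|\,\im M_{12}(z)\le0\}$. By the Cauchy--Schwarz inequality, $M_{12}$ is Lipschitz on $V_-$. In view of \eqref{5.3}, we can shrink $V$ so that $|M_{12}|>1/2$ on $V_-$.

However, $M_{12}$ takes no real value of modulus at least $1/2$ in $\C_+$. Indeed,
\[
\frac{1+2M_{12}}{1-2M_{12}}=\frac{m_-}{m_+}
\]
is a quotient of two numbers in $\C_+$. So $\im M_{12}$ has no zeros in $V$, and $V_-=V$ by connectedness. It follows that $\im M_{11}(z)=O(\im z)$ on $V$. Then $\nu$, and with it $\Omega$, vanishes near $\lam_0$. This contradicts $\lam_0\in\sigma(S)$.

\emph{Item $(iv)$, necessity.} Let $v$ be a locally Lipschitz kernel, and assume without loss of generality that $\lam_0=0\in K_-\cap K_+$. Choose any boundary condition at $x_0$ not satisfied by $u_0[v(0)]$, and rotate it to the Dirichlet condition. Then \eqref{5.2} holds, and $k$ has a Lipschitz constant $L$. For $z=x+\I y$ with $x\in I$ and $0<y\le1$, put
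\begin{align*}
P(z)&=\frac{m_+(z)-k(x)}{m_+(z)+m_-(z)}=\frac12-M_{12}(z)+k(x)M_{11}(z),\\
Q(z)&=M_{22}(z)-2k(x)M_{12}(z)+k(x)^2M_{11}(z).
\end{align*}
From \eqref{2.1} we obtain
\begin{equation}\label{5.4}
m_-(z)+k(x)=\frac{Q(z)}{P(z)},\qquad m_+(z)-k(x)=\frac{Q(z)}{1-P(z)}.
\end{equation}
From \eqref{5.2} we obtain
\[
P(z)=P_1(z)-\int_I\frac{k(t)-k(x)}{t-z}\,d\nu(t),\qquad
Q(z)=Q_1(z)+\int_I\frac{(k(t)-k(x))^2}{t-z}\,d\nu(t),
\]
where $P_1$ and $Q_1$ are continuous up to $I$ and real-valued on $I$. Both integrands are uniformly bounded. Hence $P$ and $Q$ are bounded near each point of $I$ and have real vertical limits there.

If $P$ is bounded away from zero near $\lam\in I$, then by \eqref{5.4} the function $m_-$ is bounded near $\lam$ and has real vertical limits. Stieltjes inversion then gives $\lam\notin\sigma(S_-)$. Therefore $0$ is a cluster value of $P$ at each point of $I\cap\sigma(S_-)$. Likewise, $1$ is a cluster value of $P$ at each point of $I\cap\sigma(S_+)$.

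Put $\nu_0=\nu(\{0\})$ and $\kappa(x)=(k(x)-k(0))/x$, and split off the atom at zero:
\[
P(z)=P_0(z)-\nu_0\,\frac{k(x)-k(0)}z.
\]
By dominated convergence, $P_0(z)$ has a limit $p_0$ as $z\to0$. The statements on cluster values now imply that, as $x\to0$ with $x\neq0$,
\begin{equation}\label{5.5}
\nu_0\kappa(x)\to p_0\ \text{ along }\sigma(S_-),\qquad\nu_0\kappa(x)\to p_0-1\ \text{ along }\sigma(S_+).
\end{equation}
Both spectra accumulate at $0$, so $\nu_0>0$. Thus $0$ is an eigenvalue of $S$, with eigenfunction $u_0[v(0)]$. Moreover, $|\kappa(x)-\kappa(x')|\le2L|x-x'|/|x|$. By \eqref{5.5}, all small nonzero $x\in\sigma(S_-)$ and $x'\in\sigma(S_+)$ satisfy $|x-x'|\ge|x|/(4L\nu_0)$. Applying this to the points of $\sigma(S_\pm)$ closest to $\lam$ gives \eqref{5.1}.

\emph{Item $(iv)$, sufficiency.} Again let $\lam_0=0$, and rotate so that $\widetilde S_\pm=S_\pm$. Then $\nu_0=\Omega_{11}(\{0\})>0$, so $(m_++m_-)(\I y)/(\I y)\to1/\nu_0$ as $y\downarrow0$. Taking real parts shows that $\int t^{-2}d\varrho_\pm(t)<\infty$. In particular, the vertical limits $m_\pm(0)$ are real, and $m_+(0)=-m_-(0)$. Put
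\[
\Lambda_\pm(\eps)=\{x\in\R\,|\,\dist(x,\sigma(S_\pm))\ge\eps|x|\}\subseteq F_\pm.
\]
For $x\in\Lambda_\pm(\eps)$ and $t\in\sigma(S_\pm)$, we have $|t|\le(1+1/\eps)|t-x|$. So the difference quotients
\[
\frac{m_\pm(x)-m_\pm(x')}{x-x'}=\int_\R\frac{d\varrho_\pm(t)}{(t-x)(t-x')}
\]
are bounded on $\Lambda_\pm(\eps)$. For $x'=0$ and $x\to0$, they tend to $\int t^{-2}d\varrho_\pm>0$. Consequently, $m_++m_-\neq0$ at small nonzero points of $\Lambda_+(\eps)\cap\Lambda_-(\eps)$. By \eqref{2.1}, such points do not belong to $\sigma(S)$.

By \eqref{5.1}, there is $\eps\in(0,1)$ such that $\Lambda_+(\eps)\cup\Lambda_-(\eps)$ is a neighborhood of $0$. Let $x\in\sigma(S)\cap\Lambda_+(\eps)$ and $x'\in\sigma(S)\cap\Lambda_-(\eps)$ be small and nonzero. If $|x-x'|\le\eps|x|/4$, then $x\in\Lambda_+(\eps/2)\cap\Lambda_-(\eps/2)$, which we have just excluded. Hence $|x|+|x'|\le(1+8/\eps)|x-x'|$. It follows that $k=\pm m_\pm$ on $\sigma(S)\cap\Lambda_\pm(\eps)$ defines a Lipschitz function on $\sigma(S)$ near $0$. For any Lipschitz extension of $k$, the map $(1,k)^\top$ is a local kernel by Lemma \ref{l2.2}\,$(ii)$.

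\emph{Item $(v)$.} If $K_-\cap K_+=\emptyset$, then Lemma \ref{l5.2} provides a $C^\infty$ kernel. Conversely, \eqref{5.5} shows that a locally Lipschitz kernel is not differentiable at any point of $K_-\cap K_+$.

\emph{Item $(vi)$.} If one of $K_\pm$ is empty, then Theorems \ref{t3.3} and \ref{t4.1} provide an entire kernel. Conversely, let $v$ be a real-analytic kernel, and suppose that both $K_\pm$ are nonempty. They are disjoint by $(v)$. So there are $\lam_\pm\in K_\pm$ such that the open interval $I$ between them misses $K_-\cup K_+$.

On the component of $\R\setminus K_+$ containing $\lam_-$, the function $\det(v,v_+)$ is real-analytic and vanishes on $\sigma(S)$. Since $\sigma(S)$ accumulates at $\lam_-$, it vanishes on the whole component, and in particular on $I$. In the same way, $\det(v,v_-)=0$ on $I$. Thus $m_++m_-$ vanishes on an interval, which is impossible.
\end{proof}

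\begin{remark}\label{r5.4}
The boundary between $(v)$ and $(vi)$ is exactly quasi-analyticity. Let $\mathcal C$ be a Denjoy--Carleman algebra containing the real-analytic functions. If $\mathcal C$ is not quasi-analytic, then it contains cut-off functions, and the proof of $(v)$ applies to kernels of class $\mathcal C$. If it is quasi-analytic, then the proof of $(vi)$ applies, because a smooth function is flat at an accumulation point of its zeros.
\end{remark}

\section{Sharpness in the Schr\"odinger Case}\label{s6}

In this section $p=r=1$, $s=0$, $(a,b)=\R$, and $x_0=0$. Let $m_0$ be the Dirichlet Weyl function of $-d^2/dx^2+x^2-1$ on $(0,\infty)$. It is meromorphic with poles at $2,6,10,\dots$, and $m_0(0)=0$.

We use the following consequence of Gelfand--Levitan theory (see \cite[Ch.\ 2]{Le87}, \cite{Re02}). For every finite positive measure $\varsigma$ with compact support, $m_0(z)+\int(t-z)^{-1}d\varsigma(t)$ is the Dirichlet Weyl function of a half-line Schr\"odinger operator with a locally integrable potential, in the limit-point case at infinity. Any two such functions therefore occur as $m_-$ and $m_+$.

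We first show that Theorem \ref{t4.1}\,$(i)$ becomes false if the cut-off is omitted, however the fundamental system attached to the left half is chosen. The argument is a local form of M.~G.~Krein's theorem that entire functions of bounded type in both half-planes have exponential type.

\begin{theorem}\label{t6.1}
Let $m_-(z)=m_0(z)+\sum_{n\ge1}2^{-n}(n^{-1/2}-z)^{-1}$, so that $K_-=\{0\}$. Fix the initial data of any real holomorphic fundamental system on $\C\setminus\{0\}$ such that $W(\theta_z,\phi_z)=1$ and $\phi_z$ is square integrable near $-\infty$. Then there is at most one $m_+$ for which the corresponding $m$-function satisfies
\begin{equation}\label{6.1}
\limsup_{\eps\downarrow0}\int_{-1}^1|\im m(\lam+\I\eps)|\,d\lam<\infty.
\end{equation}
For all other $m_+$, the measures $\im m(\lam+\I\eps)\,d\lam$ have no vague limit.
\end{theorem}
\begin{proof}
With $A,B,C,D$ denoting the initial data as before, we have
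\begin{equation}\label{6.2}
m=-\frac CA-\frac1{A^2(m_-+m_+)}.
\end{equation}
Condition \eqref{6.1} implies that $|\im m|$ has a harmonic majorant in the half-disc $V=\{z\in\C_+\,|\,|z|<1/2\}$. So $m$ is a difference of two functions with positive imaginary part, and hence is of bounded type in $V$. Suppose that this holds for two different functions $m_+$. Subtracting the two formulas \eqref{6.2} shows that $A^2$ is of bounded type in $V$. By Harnack's inequality and symmetry, $\log|A(z)|\le c/|\im z|$ near $0$.

For small real $x\neq0$, put $d=|x|/2$ and consider the square with vertices $x\pm d$, $x\pm\I d$. In this square, the subharmonic function
\[
\log|A(z)|-2c\re\bigg(\frac1{x+d-z}+\frac1{z-x+d}\bigg)
\]
is bounded above, and it is nonpositive on the boundary away from the two real vertices. So it is nonpositive inside. Together with the previous bound, this yields $\log|A(z)|\le c'/|z|$ near $0$. By Jensen's formula for annuli, $A$ has $O(t)$ zeros in $1/t<|z|<1/4$ as $t\to\infty$. But $A$ vanishes at all poles $n^{-1/2}$ of $m_-$, a contradiction. The last claim follows from the uniform boundedness principle.
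\end{proof}

The conditions in items $(iv)$ and $(v)$ of Theorem \ref{t5.3} are different, as the next example shows.

\begin{example}\label{e6.2}
Let $I_-=[-1,0]$, $I_+=[0,1]$, and $m_\pm(z)=m_0(z)+\int_{I_\pm}t^2(t-z)^{-1}dt$. Then $K_\pm=I_\pm$, and $(m_++m_-)(\I y)/(\I y)$ has a finite positive limit as $y\downarrow0$. So $\Omega_{11}(\{0\})>0$, and \eqref{5.1} holds with $\widetilde S_\pm=S_\pm$. Hence $S$ has a locally Lipschitz kernel but no $C^1$ kernel.
\end{example}

For a Lipschitz kernel, the set $K_-\cap K_+$ is at most countable. Under any weaker modulus of continuity, it can be an arbitrary compact subset of $(-1,1)$, for instance an interval.

\begin{theorem}\label{t6.3}
Let $K\subset(-1,1)$ be compact and nonempty. Let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\downarrow0$. Then there is a Schr\"odinger operator with $K_-=K_+=K$ which has a kernel with local modulus of continuity $O(\omega)$.
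\end{theorem}
\begin{proof}
Call a triple $(m_+,m_-,k)$ \emph{admissible} if it has the following two properties. First, $m_\pm-m_0$ are finite sums of terms $\eps/(y-z)$, with $\eps>0$ and $y\in(-1,1)$, and have no common poles. Second, finitely many break points divide $[-1,1]$ into closed pieces on which the continuous function $k$ is alternately equal to $m_+$ and $-m_-$. The break points are then simple zeros of $m_++m_-$. The triple $(m_0,m_0,m_0)$ is admissible.

We claim that, given an admissible triple and an open interval $J\subset(-1,1)$, one can add to each of $m_\pm$ a pole in $J$, with arbitrarily small residue, while changing $k$ arbitrarily little in the norm
\[
\|k\|_\omega=\sup|k|+\sup_{x\neq x'}\frac{|k(x)-k(x')|}{\omega(|x-x'|)}.
\]
Since $\omega(t)/t\to\infty$, uniform convergence with bounded Lipschitz constants implies convergence in this norm.

Choose $y\in J$ which is neither a pole nor a zero of $m_++m_-$. Passing to $(m_-,m_+,-k)$ if necessary, we may assume that $k=m_+$ near $y$. Add $\eps/(y-z)$ to $m_-$, and move the break points to the nearby zeros of the new sum $m_++m_-$. The pieces on which $m_-$ is used stay away from $y$. So, as $\eps\downarrow0$, the new $k$ tends uniformly to the old one, with bounded Lipschitz constants. For small $\eps$, the sum $m_++m_-$ also acquires a zero $y'\in J$ close to $y$. Fix such an $\eps$, and put $d=(m_++m_-)'(y')>0$.

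Next add $\eps'/(y'-z)$ to $m_+$. The zero $y'$ splits into the two zeros $y'\pm(1+o(1))\sqrt{\eps'/d}$. Use these as additional break points, put $k=-m_-$ between them, and move the old break points as before. Outside the new piece, the added term is $O(\sqrt{\eps'})$ and its derivative is bounded independently of $\eps'$. On the new piece, $-m_-$ has a bounded derivative and differs from the previous $k$ by $O(\sqrt{\eps'})$. So again the new $k$ tends uniformly to the previous one as $\eps'\downarrow0$, with bounded Lipschitz constants. This proves the claim.

Now take intervals $J_n\subset(-1,1)$ whose lengths tend to zero and whose midpoints form a sequence with set of limit points $K$. Apply the claim successively to $J_1,J_2,\dots$, keeping the residues and the change of $k$ below $2^{-n}$ at the $n$th step. The triples $(m_{+,n},m_{-,n},k_n)$ converge to a triple $(m_+,m_-,k)$ with $K_\pm=K$ and $\|k\|_\omega<\infty$.

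In $(-1,1)$, the matrix measure $\Omega_n$ of the $n$th triple is carried by the zeros of $m_{+,n}+m_{-,n}$, where $k_n=m_{+,n}=-m_{-,n}$. By Lemma \ref{l2.2}\,$(ii)$, $(-k_n,1)\,d\Omega_n=0$ on $(-1,1)$. Since $\Omega_n\to\Omega$ vaguely and $k_n\to k$ uniformly, we obtain $(-k,1)\,d\Omega=0$ there. Thus $(1,k)^\top$ is a local kernel on $(-1,1)$, and Lemma \ref{l5.2} completes the proof.
\end{proof}

We do not give an exact criterion for the individual H\"older classes, which lie between items $(iii)$ and $(iv)$ of Theorem \ref{t5.3}. Nor do we characterize the left halves for which the cut-off in \eqref{4.1} can be omitted.

\end{document}
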